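\documentclass{amsart}
\usepackage{amssymb,fullpage,enumitem,hyperref}
\hypersetup{colorlinks,citecolor=red,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\els}{\mathsf{els}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sm}{\setminus}
\newcommand{\defterm}[1]{\textbf{#1}}
\DeclareMathOperator{\Sink}{Sink}

\title{Elser numbers count acyclic orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C31, 05C20, 05A19, 82B43}
\keywords{Graph, nucleus, Elser number, acyclic orientation, percolation}

\begin{document}

\begin{abstract}
The Elser numbers $\els_k(G)$ of a connected graph $G$ are alternating sums over the connected subgraphs that touch every edge. Dorpalen-Barry, Hettle, Livingston, Martin, Nasr, Vega and Whitlatch showed that they are nonpositive for $k=0$, zero for $k=1$, and nonnegative for $k\geq2$, settling a conjecture of Elser. We give a self-contained proof of about a page, based on two applications of the binomial theorem. It shows that for $k\geq1$, the number $\els_k(G)$ counts acyclic orientations of $G$ together with a list of $k$ vertices that begins with the unique source and includes every sink. We also obtain a short proof of the criterion for $\els_k(G)$ to be nonzero.
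\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n\geq2$ vertices; loops and parallel edges are allowed. A connected subgraph $N\subseteq G$ is called a \defterm{nucleus} if each edge of $G$ has an endpoint in $V(N)$. Writing $\N(G)$ for the set of nuclei, the \defterm{Elser numbers} of $G$ are
\[
\els_k(G)=(-1)^{n+1}\sum_{N\in\N(G)}(-1)^{|E(N)|}\,|V(N)|^k,\qquad k=0,1,2,\dots.
\]
They occur in the series expansions of a percolation model of Elser~\cite{Elser}, in which the dimension of space is a free parameter. Elser showed that $\els_1(G)=0$ and conjectured nonnegativity for larger~$k$. The purpose of this paper is to give a simpler proof of the following theorem of Dorpalen-Barry, Hettle, Livingston, Martin, Nasr, Vega and Whitlatch, which includes that conjecture.

\begin{theorem}[{\cite[Theorem~1.1]{DHL}}]\label{thm:sign}
For every connected graph $G$ on two or more vertices:
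\begin{enumerate}[label=(\alph*)]
\item $\els_0(G)\leq0$;
\item $\els_1(G)=0$;
\item $\els_k(G)\geq0$ whenever $k\geq2$.
\end{enumerate}
\end{theorem}

The same method recovers their description of the cases of equality.

\begin{theorem}[{\cite[Theorem~1.2]{DHL}}]\label{thm:strict}
Suppose in addition that $G$ is simple.
\begin{enumerate}[label=(\alph*)]
\item When $G$ has no cut-vertex, the inequalities in Theorem~\ref{thm:sign}(a) and (c) are strict.
\item When $G$ has a cut-vertex, $\els_k(G)$ is nonzero exactly for $k\geq\ell$, where $\ell\geq2$ counts the leaves of the block-cutpoint tree of $G$.
\end{enumerate}
\end{theorem}

We explain the signs by saying what the Elser numbers count.

\begin{theorem}\label{thm:count}
For every connected graph $G$ on two or more vertices:
\begin{enumerate}[label=(\alph*)]
\item If $k\geq1$, then $\els_k(G)$ is the number of tuples $(O,v_1,\dots,v_k)$ such that $O$ is an acyclic orientation of $G$, the vertex $v_1$ is its only source, and all its sinks are among the vertices $v_1,\dots,v_k$.
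\item If $s,t$ are distinct adjacent vertices, then $-\els_0(G)$ is the number of acyclic orientations of $G$ with $s$ as the only source and $t$ as the only sink.
\end{enumerate}
\end{theorem}

For instance, $\els_2(G)$ counts the acyclic orientations with one source and one sink.

The proof of Theorem~\ref{thm:sign} in \cite{DHL} expresses $\els_k(G)$ through Euler characteristics of \emph{nucleus complexes}. It establishes a deletion-contraction recurrence for these, treating loops, parallel edges, cut-edges and graphs on two or three vertices separately, and then follows the signs down to tree minors. Grinberg~\cite{Grinberg} later found a short involution for the case $k=1$, and Panzer~\cite{Panzer} identified $\els_0(G)$, up to sign, with Crapo's beta invariant. For $k\geq2$, a second route is the discrete Morse theory argument of Chakraborty, Mondal, Mukherjee and Saha~\cite{CMMS}, which yields more, namely the concentration of the homology of nucleus complexes in one degree.

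Our approach is to sort the nuclei by the set $S$ of vertices that they miss. Summing over the nuclei with a given $S$ counts acyclic orientations in which the vertices of $S$ are sinks. The remaining sum over $S$ is then ordinary inclusion-exclusion. No complexes, minors or induction are involved, no graph needs separate treatment, and the proof of Theorem~\ref{thm:sign} relies on no outside result.

The ingredients have a history. Lemma~\ref{lem:GZ} is a form of a theorem of Greene and Zaslavsky \cite[Theorem~7.3]{GZ}. The proof that we include combines Penrose's idea of sorting connected graphs by distance from a root \cite{Penrose} with the Cartier--Foata layering of an acyclic orientation \cite{CF}; Wiseman \cite[\S4]{Wiseman} also reproves the theorem by means of such layers. Inclusion-exclusion over sinks is a standard device (see, e.g., \cite{Gessel}), and related identities between alternating subgraph sums and acyclic orientations appear in \cite{HJLOY} and \cite{Kravitz}. Closest to our work is the orientation count for the \emph{domination} of a network, due to Satyanarayana and Chang~\cite{SC}, of which Proposition~\ref{prop:main} is a translation (see \S\ref{sec:future}). What we contribute is the direct passage from nuclei to orientations, and the observation that it proves Elser's conjecture. We have not found this observation in the literature.

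Section~\ref{sec:prelim} fixes notation and proves the Greene--Zaslavsky lemma, and Section~\ref{sec:nuclei} applies it to nuclei. Theorems~\ref{thm:sign} and~\ref{thm:count} follow in Section~\ref{sec:proof}, and Theorem~\ref{thm:strict} in Section~\ref{sec:strict}. Section~\ref{sec:future} describes the links with network reliability and nucleus complexes.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite. An orientation is \defterm{acyclic} if it has no directed cycle; a loop counts as a cycle. A \defterm{source} is a vertex with no incoming edge, and a \defterm{sink} is a vertex with no outgoing edge. In an acyclic orientation, every vertex lies on a directed path from a source to a sink. We write $\Sink(O)$ for the set of sinks of $O$, and $\A_r(H)$ for the set of acyclic orientations of a graph $H$ whose only source is the vertex $r$. A set $S$ of vertices is \defterm{independent} if no edge, loops included, has all its endpoints in $S$.

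Both cancellations in the proof come from the identity
\begin{equation}\label{eq:binom}
\sum_{Y\subseteq X}(-1)^{|Y|}=\begin{cases}1&\text{if }X=\emptyset,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}[Greene--Zaslavsky]\label{lem:GZ}
Let $H$ be any graph, connected or not, and let $r\in V(H)$. Then
\[
\sum_{\substack{F\subseteq E(H):\\ (V(H),F)\text{ connected}}}(-1)^{|F|}=(-1)^{|V(H)|-1}\,|\A_r(H)|.
\]
\end{lemma}

\begin{proof}
Call $h\colon V(H)\to\{0,1,2,\dots\}$ a \defterm{height function} if $h(r)=0$ and every $v\neq r$ has a neighbor of height $h(v)-1$. Let $D_v\neq\emptyset$ be the set of edges from $v$ to such neighbors, and let $L$ be the set of edges whose ends have equal height. These sets are pairwise disjoint.

Distance from $r$ in a connected graph $(V(H),F)$ is a height function, and we group the terms accordingly. A set $F$ gives the distance function $h$ exactly when no edge of $F$ changes the height by more than one and every $v\neq r$ can step down one unit along $F$. That is, $F$ must consist of an arbitrary subset of $L$ and a nonempty subset of each $D_v$. By \eqref{eq:binom}, each $D_v$ contributes a factor $-1$, so the terms belonging to $h$ sum to $(-1)^{|V(H)|-1}$ if $L=\emptyset$, and to $0$ otherwise.

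It remains to match the height functions having $L=\emptyset$ with $\A_r(H)$. Given $h$, direct every edge upward. The result lies in $\A_r(H)$, and $h(v)$ is the length of a longest directed path ending at $v$: each step gains at least one unit, and some path from $r$ to $v$ gains exactly one at each step. Conversely, for any orientation in $\A_r(H)$, this longest-path length increases strictly along every edge. It is a height function, because it is $0$ at $r$ and the last edge of a longest path to $v\neq r$ gains exactly one unit. The two constructions are mutually inverse.
\end{proof}

\section{Nuclei and acyclic orientations}\label{sec:nuclei}

As in \cite{Elser} and \cite[\S3]{DHL}, we consider the nuclei that contain a prescribed set $U\subseteq V$. Put
\[
a(U)=(-1)^{n+1}\sum_{\substack{N\in\N(G):\\U\subseteq V(N)}}(-1)^{|E(N)|}.
\]

\begin{prop}\label{prop:main}
If $r\in U$, then $a(U)=\#\{O\in\A_r(G):\ \Sink(O)\subseteq U\}$.
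\end{prop}

\begin{proof}
A nucleus containing $U$ is the same thing as a connected spanning subgraph of $G-S$, for some independent set $S\subseteq V\sm U$. Applying Lemma~\ref{lem:GZ} to each $G-S$ gives
\[
a(U)=\sum_{\substack{S\subseteq V\sm U\\ \text{independent}}}(-1)^{|S|}\,|\A_r(G-S)|.
\]
Extend an orientation of $G-S$ to $G$ by directing all the remaining edges into $S$. This creates no directed cycle and changes no incoming edges at vertices outside $S$. No vertex of $S$ becomes a source, since $G$ has no isolated vertex. So the extension is a bijection from $\A_r(G-S)$ to $\{O\in\A_r(G):\ S\subseteq\Sink(O)\}$. Any set of sinks is automatically independent, and therefore
\[
a(U)=\sum_{O\in\A_r(G)}\ \sum_{S\subseteq\Sink(O)\sm U}(-1)^{|S|}.
\]
By \eqref{eq:binom}, the inner sum is $1$ if $\Sink(O)\subseteq U$, and $0$ otherwise.
\end{proof}

\section{Proof of Theorems~\ref{thm:sign} and~\ref{thm:count}}\label{sec:proof}

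\begin{proof}
Let $k\geq1$. Since $|V(N)|^k$ counts the $k$-tuples of vertices of $N$,
\begin{equation}\label{eq:tuples}
\els_k(G)=\sum_{(v_1,\dots,v_k)\in V^k}a(\{v_1,\dots,v_k\}).
\end{equation}
Proposition~\ref{prop:main} with $r=v_1$ now gives Theorem~\ref{thm:count}(a), and in particular $\els_k(G)\geq0$.

Every acyclic orientation has a sink, and a source of $G$ cannot be a sink because it is not isolated. Hence $a(\{r\})=0$ for every vertex $r$, and so $\els_1(G)=0$.

Finally, let $s,t$ be distinct adjacent vertices. Every nucleus contains $s$ or $t$, so
\begin{equation}\label{eq:zero}
\els_0(G)=a(\{s\})+a(\{t\})-a(\{s,t\})=-a(\{s,t\})\leq0.
\end{equation}
Proposition~\ref{prop:main} with $r=s$ turns this into Theorem~\ref{thm:count}(b).
\end{proof}

\begin{example}
An acyclic orientation of the cycle $C_n$ with a unique source also has a unique sink, and each of the $n(n-1)$ possible source-sink pairs occurs once. For $k\geq1$, the sink must appear among $v_2,\dots,v_k$, so
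\[
\els_k(C_n)=n(n-1)\bigl(n^{k-1}-(n-1)^{k-1}\bigr).
\]
This agrees with the value found in \cite[\S2]{DHL} by listing the nuclei.
\end{example}

\section{Proof of Theorem~\ref{thm:strict}}\label{sec:strict}

In this section $G$ is simple. We need only decide when the orientations in Proposition~\ref{prop:main} exist. The construction below is the familiar path-insertion argument for the $st$-numberings of Lempel, Even and Cederbaum~\cite{LEC}.

\begin{prop}\label{prop:exist}
For nonempty $U\subseteq V$, we have $a(U)>0$ if and only if
\begin{equation}\label{eq:star}
\text{for every $x\in V$, every component of $G-x$ meets $U$.}\tag{$*$}
\end{equation}
\end{prop}

\begin{proof}
Fix $r\in U$. Suppose that $O\in\A_r(G)$ has all its sinks in $U$, and that a component $C$ of $G-x$ misses $U$. A directed path from $r$ to a sink through a vertex of $C$ begins and ends outside $C$. It must therefore visit $x$ twice, which is impossible.

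Conversely, assume \eqref{eq:star}. Call a list of distinct vertices \defterm{good} if it begins with $r$, every other entry has an earlier neighbor in the list, and every entry outside $U$ has a later one. The list $(r)$ is good. Take a longest good list, and let $X$ be its set of entries.

Suppose that $X\neq V$. Let $C$ be a component of $G-X$, and let $x$ be the earliest entry with a neighbor in~$C$. If $C$ meets $U$, choose a path $x,c_1,\dots,c_m$ with all $c_i\in C$ and $c_m\in U$. If not, then $C$ is not a component of $G-x$ by \eqref{eq:star}, so some later entry $y$ also has a neighbor in $C$; choose a path $x,c_1,\dots,c_m,y$ with $m\geq1$ and all $c_i\in C$. In both cases, inserting $c_1,\dots,c_m$ just after $x$ gives a longer good list, a contradiction.

Thus $X=V$. Directing each edge from its earlier to its later endpoint gives an orientation in $\A_r(G)$ with all sinks in $U$.
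\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
By \eqref{eq:tuples}, for $k\geq1$ we have $\els_k(G)>0$ exactly when some set of at most $k$ vertices satisfies \eqref{eq:star}. By \eqref{eq:zero}, we have $\els_0(G)<0$ exactly when the adjacent pair $\{s,t\}$ satisfies \eqref{eq:star}. If $G$ has no cut-vertex, then every pair of vertices satisfies \eqref{eq:star}, which proves (a).

Now suppose that $G$ has a cut-vertex. After it is deleted, $\{s,t\}$ meets only one component, so $\els_0(G)=0$. It remains to show that the smallest set satisfying \eqref{eq:star} has size $\ell$. Let $B_1,\dots,B_\ell$ be the blocks that are leaves of the block-cutpoint tree, and let $x_i$ be the cut-vertex in $B_i$. The graphs $B_i-x_i$ are pairwise disjoint, and $B_i-x_i$ is a component of $G-x_i$. Hence \eqref{eq:star} forces $|U|\geq\ell$.

On the other hand, let $U$ consist of one vertex from each $B_i-x_i$. If $x$ is a cut-vertex, then the components of $G-x$ correspond to the branches of the tree at $x$. Each branch contains a leaf, so each component meets~$U$. If $x$ is not a cut-vertex, then $G-x$ is connected, and it meets $U$ because $\ell\geq2$. So $U$ satisfies \eqref{eq:star}.
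\end{proof}

\section{Reliability and topology: further directions}\label{sec:future}

We end with two connections, neither of which was used above. First, for $U\neq\emptyset$,
\[
(-1)^{n+1}a(U)=\sum_{\substack{F\subseteq E:\ U\text{ lies in one}\\ \text{component of }(V,F)}}(-1)^{|F|}.
\]
To see this, fix the component $N$ that contains $U$. The edges with no endpoint in $N$ can be chosen freely, so by \eqref{eq:binom} the terms cancel unless $N$ is a nucleus (compare \cite{Grinberg} and \cite[Lemma~2.3]{Panzer}). Up to sign, the right-hand side is the domination of the network $G$ with terminal set $U$, the invariant that Satyanarayana and Chang~\cite{SC} interpret by rooted acyclic orientations. Thus \eqref{eq:tuples} writes each Elser number with $k\geq1$ as a sum of dominations.

Second, let $G$ be simple with $n\geq3$. The nucleus complex $\Delta^G_U$ of \cite{DHL} has as its faces the sets $E\sm E(N)$, where $N$ is a nucleus containing $U$. Its reduced Euler characteristic is $(-1)^{|E|+n}a(U)$. For $|U|\geq2$, its reduced real homology vanishes outside degree $|E|-n$ by \cite[Theorem~1.2]{CMMS}. Proposition~\ref{prop:main} therefore gives, for any $r\in U$,
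\[
\dim\tilde H_{|E|-n}(\Delta^G_U;\mathbb{R})=\#\{O\in\A_r(G):\ \Sink(O)\subseteq U\}.
\]
For $|U|\geq2$, this is a combinatorial description of the Betti numbers, as requested in \cite[\S9]{DHL}.

\begin{prob}
Construct an explicit basis of $\tilde H_{|E|-n}(\Delta^G_U;\mathbb{R})$ indexed by these orientations.
\end{prob}

\end{document}
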